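# Shapley Meets BPP

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shapley value of a matching game is #P-hard to compute, yet random sampling approximates it to any accuracy. We determine what it takes to remove the randomness. With $n$ players, a factor of $n$ is trivial. We prove that a deterministic polynomial-time algorithm with factor $n^{1-\varepsilon}$, for some fixed $\varepsilon>0$, exists if and only if a deterministic fully polynomial-time approximation scheme does.

If vertices have capacities, or if identical players are listed once with a multiplicity, then approximating the Shapley value is complete for promise-BPP, even on unweighted bipartite graphs. For explicitly listed unweighted matching games, the problem is equivalent under quasi-polynomial reductions to derandomizing NC. This remains true if one only asks whether the buyers in a market receive 99% or 1% of the surplus.

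## 1 Introduction

Many markets create value by forming pairs, such as buyers with sellers or workers with firms. A *matching game* models this by a graph on the players, where a coalition is worth the best matching among its members. The *Shapley value* divides the total by paying each player their expected marginal contribution in a random order of arrival.

Aziz and de Keijzer [1] proved that computing this value is #P-complete, and they gave a fully polynomial-time randomized approximation scheme (FPRAS). They regarded the FPRAS as the best result possible. However, #P-hardness does not exclude a *deterministic* scheme (FPTAS), and several #P-hard problems have one [22]. The distinction matters for a division rule, since sampled payments depend on coin tosses that all parties must trust. We show that the question of a deterministic scheme is the general derandomization problem in disguise.

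**Our results.** Let $\varepsilon>0$ be a small constant.

* *All or nothing* (Theorem 3). A deterministic polynomial-time algorithm with factor $n^{1-\varepsilon}$ yields an FPTAS. This holds separately for weighted and unweighted games, and for bipartite and general graphs. Factor $n$ is trivial, so the exponent is sharp.
* *Completeness for promise-BPP* (Theorem 4). Allow vertices to have capacities. Then a deterministic polynomial-time factor $n^{1-\varepsilon}$ is achievable if and only if $\mathsf{prBPP}=\mathsf{prP}$. The same equivalence holds for additive error $\frac12-\varepsilon$ in ordinary unweighted matching games that are described by player types.
* *Explicit games* (Theorem 5). For explicitly listed games with polynomially bounded weights, a deterministic quasi-polynomial scheme exists if and only if randomized NC can be simulated deterministically in quasi-polynomial time. The hardness is not confined to one exceptional player. It persists for deciding which side of an unweighted market receives almost everything.

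These are equivalences, not impossibility results. If $\mathsf{prBPP}=\mathsf{prP}$, as is widely believed, then an FPTAS exists. We do not prove that explicit games without capacities are complete for all of $\mathsf{prBPP}$.

The main obstacle is that one player changes a maximum matching along a single alternating path. The presence of a player is therefore a random bit that cannot be copied. We obtain copyable bits from balanced markets. If $M$ buyers and $M$ sellers arrive at random, one side has a surplus of order $\sqrt M$. Which side has it is a fair coin, and many other vertices can read that coin at once.

**Related Work.** The survey [2] covers the complexity of matching games. Exact algorithms are known for bounded treewidth [7] and for a constant number of player types [1, 21]. Sampling goes back to Mann and Shapley [13]. It also gives an FPRAS for supermodular games [12] and for spanning tree saving games [8]. We know of no earlier completeness result for derandomizing these schemes.

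That derandomization implies circuit lower bounds is shown in [9, 16]. Our Theorem 3 resembles the randomized boosting theorem of Sinclair and Jerrum [20] for self-reducible counting, but its proof is unrelated.

Several ingredients are classical. Boolean computation was encoded in matchings in [4], and in flows with exponential capacities in [6]. The role of copying was studied in [14]. We remove negations with Berkowitz's slice functions [3], as was done for randomized monotone circuits in [10]. The sensitivity of the value to the imbalance of a two-sided market goes back to Shapley and Shubik [19].

## 2 Preliminaries

A *network* $G=(N,E,w,b)$ is a graph with positive integer edge weights $w$ and vertex capacities $b$, both written in binary. A *$b$-matching* takes each edge a nonnegative integer number of times and covers each vertex $u$ at most $b(u)$ times. Its maximum weight $\nu(G)$ is computable in polynomial time [18]. We write $G(S)$ for the subnetwork induced by $S$, and $b(S)$ for the total capacity of $S$. The game of $G$ has the $n=|N|$ vertices as players and values $v(S)=\nu(G(S))$.

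Throughout, $\mathcal G$ is one of five classes of networks.

* Four classes have $b\equiv1$ and give *matching games*: the graphs are bipartite or arbitrary, and weighted or unweighted. The smallest of them, the unweighted *assignment games*, is denoted by $\mathcal A$.
* The fifth class $\mathcal T$ consists of the unweighted bipartite networks with arbitrary capacities. These give *transportation games*.

*Twins* are nonadjacent vertices with the same neighbors. A *typed matching game* is an unweighted matching game specified by a graph of types and, in binary, the number of twin players of each type. If a coalition has $c(u)$ players of type $u$, its value is $\nu$ of the type graph with capacities $c$.

For a vertex $i$ of a network $H$, put $\Delta_i(H)=\nu(H)-\nu(H-i)$. The Shapley value $\varphi_i$ is the expectation of $\Delta_i(G(S\cup\{i\}))$, where $S$ is the set of predecessors of $i$ in a uniformly random order. Let $S_p$ contain each player independently with probability $p$. Owen's formula [17] states that

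$$\varphi_i=\int_0^1 \mathbf E\big[\Delta_i(G(S_p\cup\{i\}))\big]\,dp. \tag{1}$$

We call the members of $S_p$ *present*, and we call $i$ *pivotal* when its marginal contribution is 1. An algorithm has *factor* $\rho$ if its output lies in $[\varphi_i/\rho,\rho\varphi_i]$. An FPTAS deterministically achieves factor $1+\varepsilon$ in time polynomial in the input length and $1/\varepsilon$.

For a Boolean device $\Pi$, let $\operatorname{acc}(\Pi)$ be the fraction of inputs that it accepts. For a model $\mathcal M$ of such devices, we consider the following problem.

> **Gap($\mathcal M$)**
> Instance: A device $\Pi$ in $\mathcal M$ that is either *high*, meaning $\operatorname{acc}(\Pi)\ge 2/3$, or *low*, meaning $\operatorname{acc}(\Pi)\le1/3$.
> Question: Is $\Pi$ high?

The class $\mathsf{prBPP}$ consists of the promise problems solvable in randomized polynomial time, and $\mathsf{prP}$ is its deterministic counterpart. Gap(Circuits) is complete for $\mathsf{prBPP}$; see [5]. All reductions below are deterministic.

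### 2.1 General insights

The first lemma is essentially the argument behind the FPRAS of [1].

**Lemma 1.** *Let $U=\sum_{j:\,ij\in E}w(ij)\min\{b(i),b(j)\}$. Every marginal contribution of $i$ lies in $[0,U]$, and $\varphi_i\ge U/n^2$. Hence $U/n$ approximates $\varphi_i$ within factor $n$, and sampling gives an FPRAS.*

*Proof.* Removing $i$ from a $b$-matching loses at most $U$. If a neighbor $j$ comes first and $i$ comes second, then $i$ contributes $w(ij)\min\{b(i),b(j)\}$. These events are disjoint, and each has probability $1/(n(n-1))$. The FPRAS follows from Chebyshev's inequality. ∎

A *switch* consists of disjoint vertex sets $P,Q,C$ and a weight $W$ with three properties:

* $P$ is completely joined to $Q\cup C$ by edges of weight $W$;
* no other edge meets $P\cup Q$;
* every edge meeting $C$ has weight at most $W$.

**Lemma 2.** *Given a switch in $G$, let $G'=G-P-Q$.*

*(i) If $b(P)\le b(Q)$, then $\nu(G)=W\,b(P)+\nu(G')$.*

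*(ii) If $b(P)\ge b(Q)+b(C)$, then $\nu(G)=W\,b(Q\cup C)+\nu(G'-C)$.*

*Proof.* (i) In any $b$-matching, the edges meeting $P$ weigh at most $W\,b(P)$ in total, and all other edges lie in $G'$. Matching all of $P$ into $Q$ gives equality.

(ii) The edges meeting $Q\cup C$ weigh at most $W\,b(Q\cup C)$, and all other edges lie in $G'-C$. Matching all of $Q\cup C$ into $P$ gives equality. ∎

A vertex $o$ of capacity one is *free* in $H$ if it belongs to $H$ and $\Delta_o(H)=0$.

**Lemma 3.** *Let $G$ be the union of networks $H$ and $G'$ that share only a vertex $o$ of capacity one. Suppose that all weights in $H$ are multiples of $W$, and that the edges of $G'$ at $o$ have weight at most $W$. Then $\nu(G)=\nu(H)+\nu(G')$ if $o$ is free in $H$, and $\nu(G)=\nu(H)+\nu(G'-o)$ otherwise.*

*Proof.* We have $\nu(G)=\max\{\nu(H-o)+\nu(G'),\ \nu(H)+\nu(G'-o)\}$. Moreover $0\le\Delta_o(G')\le W$, while $\Delta_o(H)$ is either $0$ or at least $W$. ∎

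In both lemmas the additive term does not depend on the rest of the network. We may therefore discard the gadget, and delete $C$ or $o$ when the lemma says so, without changing the marginal contribution of any other remaining vertex. We call this *resolving* the gadget. It applies equally in induced subnetworks, where an absent vertex counts as deleted.

## 3 Computing with matching games

A *program* $\Pi$ is a network in which some vertices are labelled with Boolean literals, together with an *output* vertex $o$ of capacity one. For an input $x$, let $\Pi_x$ be the result of deleting all vertices whose literal is false. The program *accepts* $x$ if $o$ is free in $\Pi_x$. Its *size* is the number of vertices plus the number of variables. We write Gap($\mathcal G$) for the gap problem of programs whose network lies in $\mathcal G$. By adding unused variables, we may assume that the size exceeds any given constant.

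### 3.1 Thresholds, formulas and circuits

**Lemma 4.** *From $\mathcal G$-programs $\Pi_1,\dots,\Pi_k$ and $\theta\in\{1,\dots,k\}$, one can build a $\mathcal G$-program that accepts exactly when at least $\theta$ of them accept. Its output is unlabelled and, in the bipartite case, lies on the same side as their outputs. One can also negate a program.*

*Proof.* Take vertex-disjoint copies, and let $P$ be the set of their outputs. Add a set $Q$ of $\theta-1$ vertices and two vertices $c,o$. Join $P$ to $Q\cup\{c\}$, and join $c$ to $o$. All new weights and capacities are 1.

Resolving the copies by Lemma 3 keeps exactly the outputs of the accepting programs. By Lemma 2, $c$ is then deleted if and only if at least $\theta$ of them remain. This is exactly when $o$ is free.

For negation, attach a new pendant output to the old output. ∎

**Lemma 5.** *In polynomial time, a formula can be turned into an equivalent $\mathcal A$-program, and a circuit into an equivalent $\mathcal T$-program.*

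*Proof.* A single labelled vertex computes a literal, so Lemma 4 handles formulas.

Given a circuit, rewrite it with NOR gates, and discard everything that does not feed the output gate $g_0$. For each gate or input $g$, create vertices $(g,0)$ and $(g,1)$. Their capacity is the number of directed paths from $g$ to $g_0$. If $g$ is an input, label them with its variable. Join $(g,\pi)$ to its *successor* $(g',1-\pi)$ whenever $g$ feeds $g'$. Give $(g_0,0)$ a new successor $c$ with a pendant neighbor $o$, both of capacity one.

The network is bipartite, and each $(g,\pi)$ has at least the total capacity of its successors. Go through the vertices $(g,\pi)$ in topological order. A vertex that is still there at its turn is adjacent only to successors. It thus forms a switch with $Q=\emptyset$ and deletes them. By induction, $(g,\pi)$ is still there at its turn exactly when $g$ has value 1. Hence $o$ is free exactly when the circuit accepts. ∎

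### 3.2 Removing negations

To keep our games bipartite, we need all labels on one side and without negations.

**Lemma 6.** *From an instance $\Pi$ of Gap($\mathcal G$) of size $s$, one can build in polynomial time a $\mathcal G$-program $\Pi^*$ of size $h$, with $s\le h\le s^{O(1)}$, such that:*

*(i) no label is negated, the output is unlabelled, and in the bipartite case all labelled vertices lie on one side;*

*(ii) $\Pi^*$ accepts the all-ones input;*

*(iii) $\operatorname{acc}(\Pi^*)\ge1-2^{-s}$ if $\Pi$ is high, and $\operatorname{acc}(\Pi^*)\le2^{-s}$ if $\Pi$ is low.*

*Proof.* By Lemma 4 we may assume that the output is unlabelled. In the bipartite case, call its side $L$ and the other side $R$. In the other classes, sides can be ignored.

Let the variables be $z_1,\dots,z_m$. Put $r=12m^2$ and extend the list to $z_1,\dots,z_{2r}$. Write $|z|$ for the number of ones in $z$. The *slice* consists of the inputs with $|z|=r$.

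Consider a vertex $u$ labelled with a literal of $z_k$. We erase its label and attach a gadget. The new vertices have capacity $b(u)$, and the new edges have the largest weight of $\Pi$. Suppose first that $u\in R$.

* If the literal was $\neg z_k$, attach a pendant vertex labelled $z_k$. It deletes $u$ exactly when $z_k=1$.
* If the literal was $z_k$, attach a switch with $C=\{u\}$. Here $P$ has one vertex labelled $z_l$ for each $l\ne k$, and $Q$ has $r-1$ unlabelled vertices. It deletes $u$ exactly when $\sum_{l\ne k}z_l\ge r$. On the slice, this means $z_k=0$.

If $u\in L$, attach a pendant vertex $u'\in R$ with the opposite literal, and treat $u'$ as above. Then $u'$ deletes $u$ exactly when $u'$ survives. The resulting program $\Pi'$ has only unnegated labels, all in $L$, and it agrees with $\Pi$ on the slice.

Apply Lemma 4, with threshold $r+1$, to $\Pi'$ and the $2r$ one-vertex programs $z_l$. The new program $\Pi''$ accepts when $|z|>r$, rejects when $|z|<r$, and agrees with $\Pi$ on the slice. Let $a$ be its acceptance probability on the slice. By symmetry,

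$$\operatorname{acc}(\Pi'')=\tfrac12+\sigma\left(a-\tfrac12\right),\qquad \sigma=4^{-r}\binom{2r}{r}\ge\frac1{2\sqrt r}.$$

On the slice, every pattern of the first $m$ bits has probability at least $\big(\frac{r-m}{2r}\big)^m\ge 2^{-m}(1-m^2/r)$. Therefore $|a-\operatorname{acc}(\Pi)|\le1/12$. So $\operatorname{acc}(\Pi'')$ differs from $\frac12$ by at least $1/(24\sqrt r)$, upwards if $\Pi$ is high and downwards if it is low.

Let $\Pi^*$ be the majority of $288rs+1$ copies of $\Pi''$ on disjoint sets of variables. Hoeffding's inequality gives (iii), and (i) and (ii) hold by construction. ∎

### 3.3 Random bits from balanced markets

Let $H$ be a network in which some vertices are labelled with unnegated variables. We define an unlabelled network $\Gamma(H,M)$. For each variable $z_k$, let $C_k$ be the set of vertices labelled $z_k$. Add a *source*, which is a switch $(P_k,Q_k,C_k)$ where $P_k$ and $Q_k$ have $M$ new vertices each. The new vertices get the largest capacity of $H$, and the new edges get its largest weight. If $H$ is bipartite with all labels on one side, then $\Gamma(H,M)$ is bipartite.

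**Lemma 7.** *Suppose that $H$ has at most $h$ variables, and that $|C_k|\le c$ for all $k$, where $c\ge1$ is an integer. Let each vertex of $\Gamma(H,M)$ be present independently with probability $p$. There is a uniformly random input $z$, independent of which vertices of $H$ are present, with the following property. Except with probability*

$$\frac{hc}{\sqrt{Mp(1-p)}},$$

*resolving the sources deletes exactly those present vertices of $H$ whose label is false under $z$.*

*Proof.* Let $D_k=|P_k\cap S_p|-|Q_k\cap S_p|$. Set $z_k=1$ if $D_k<0$ and $z_k=0$ if $D_k>0$, and toss a fair coin if $D_k=0$. The $D_k$ are independent and symmetric, so $z$ is uniform. By Lemma 2, the conclusion holds whenever $|D_k|\ge c$ for all $k$.

For $|\theta|\le\pi$, the characteristic function of $D_k$ satisfies

$$0\le\big(1-4p(1-p)\sin^2(\theta/2)\big)^M\le\exp\big(-4Mp(1-p)\theta^2/\pi^2\big).$$

By Fourier inversion, each value of $D_k$ has probability at most $1/(2\sqrt{Mp(1-p)})$. Take a union bound over $k$ and over the $2c-1$ values with $|D_k|<c$. ∎

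## 4 Computational complexity of approximation

### 4.1 Multiplicative approximation

In an unweighted matching game, a nonzero Shapley value lies between $n^{-2}$ and $1$. We show that telling the two ends of this range apart is as hard as the gap problem.

**Theorem 1.** *Fix $\mathcal G$ and $\varepsilon\in(0,1)$. An instance $\Pi$ of Gap($\mathcal G$) can be mapped in polynomial time to an $n$-player network in $\mathcal G$ and a player $i$, such that*

$$\varphi_i\ge n^{-\varepsilon}\ \text{ if $\Pi$ is low},\qquad \varphi_i\le n^{-2+\varepsilon}\ \text{ if $\Pi$ is high}.$$

*Proof.* Take $\Pi^*$, $s$ and $h$ from Lemma 6. Put

$$t=\max\{6,\lceil2/\varepsilon\rceil\},\qquad \lambda=h^{12},\qquad A=\lambda^t.$$

We assume that $s$ is large in terms of $t$. In particular, $2^{-s}\le1/\lambda$.

Start with an edge $ij$, and join the following vertices to $j$:

* $A$ *guards*, each of which has $t$ private pendant neighbors;
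* the outputs of $8t$ *large* copies $\Gamma(\Pi^*,\lambda^4)$;
* the outputs of $8t$ *small* copies $\Gamma(\Pi^*,\lambda^2)$.

Outside the copies, all weights and capacities are 1. The parts are joined by bridges, so the network lies in $\mathcal G$. Also $A\le n\le(t+2)A$.

Consider $S_p$ and write $q=1-p$. A guard or a copy *blocks* if its vertex adjacent to $j$ is free in the present subnetwork of its own part. These events are independent, and a guard blocks with probability $pq^t$. Resolving all parts by Lemma 3 leaves a star at $j$. So $i$ is pivotal if $j$ is present and nothing blocks, and $i$ contributes 0 otherwise. We use two facts about the copies.

*(a) Consider a large copy with $\lambda^{-3}\le q\le\lambda^{-1/2}$, or a small copy with $1/(2\lambda)\le q\le1/\lambda$. Except with probability $\lambda^{-1/4}$, it blocks if and only if $\Pi$ is high.*

In both cases $Mpq\ge\lambda/4$. The copy behaves as claimed unless a vertex of $\Pi^*$ is absent, or Lemma 7 fails (with $c=h$), or $\Pi^*$ gives the atypical answer on $z$. The total probability of these events is at most

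$$hq+2h^2\lambda^{-1/2}+2^{-s}\le4\lambda^{-1/3}\le\lambda^{-1/4}.$$

*(b) If $q\le\lambda^{-3}$, then a small copy blocks except with probability $\lambda^{-1/4}$.*

The copy has at most $3h\lambda^2$ vertices, so all of them are present except with probability $3h/\lambda$. In that case the sources are balanced and delete nothing. The copy then blocks by Lemma 6(ii).

Suppose that $\Pi$ is low, and let $1/(2\lambda)\le q\le1/\lambda$. Then $j$ is present with probability at least $1/2$. No guard blocks with probability at least $(1-1/A)^A\ge1/4$. By (a), no copy blocks with probability at least $1-16t\lambda^{-1/4}\ge1/2$. Thus (1) gives

$$\varphi_i\ge\frac1{32\lambda}\ge\lambda^{-2}\ge n^{-\varepsilon}.$$

Suppose that $\Pi$ is high. We bound the probability that $i$ is pivotal in three ranges.

* For $q\le\lambda^{-1/2}$, it is at most $(\lambda^{-1/4})^{8t}=A^{-2}$, by (a) or (b).
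* For $\lambda^{-1/2}\le q\le1/2$, the guards make it at most $\exp(-Apq^t)\le\exp(-\sqrt A/2)\le A^{-2}$.
* For $p\le1/2$, it is at most $p\exp(-Ap2^{-t})$, whose integral over $p\ge0$ is $4^tA^{-2}$.

Hence $\varphi_i\le(4^t+1)A^{-2}\le n^{-2+\varepsilon}$. ∎

### 4.2 Additive approximation

The previous construction runs the program only when almost all players are present. On unweighted bipartite graphs, we can make it work throughout almost the whole arrival process.

**Lemma 8.** *Let $\Pi^*$ be a $\mathcal T$-program of size $h$ and total capacity $B$ that satisfies Lemma 6(i), and let $0<\delta\le1/8$. There is a graph $\Lambda\in\mathcal A$ with a vertex $i$ such that, for every $p\in[\delta,1-\delta]$,*

$$\big|\Pr[i\text{ is pivotal for }S_p\setminus\{i\}]-\operatorname{acc}(\Pi^*)\big|\le\delta.$$

*The graph has $(hB/\delta)^{O(1)}$ vertices in $O(h)$ types, and its typed description is computable in polynomial time.*

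*Proof.* Put $K=\lceil36B^2/\delta^4\rceil$ and $M=\lceil32h^2K^2B^2/\delta^3\rceil$. Replace each vertex $u\ne o$ by $2Kb(u)$ twins, which inherit its label. Replace $o$ by $K$ twins. All twins have capacity one. Add sources with parameter $M$, and add a vertex $i$ joined to the twins of $o$.

By Lemma 7 with $c=2KB$, the sources implement a uniform input $z$ except with probability $\delta/2$. Let $n_u$ be the number of present twins of $u$, and let $F=\sum_u|n_u-\mathbf E n_u|$. Bounding each term by its standard deviation gives $\mathbf EF\le B\sqrt K$. By Markov's inequality, $F<pK/3$ except with probability $\delta/2$. It remains to show that, when both events occur, $i$ is pivotal if and only if $\Pi^*$ accepts $z$.

Let $H=\Pi^*_z$. For a capacity vector $c$, let $\beta(c)$ be the least total capacity of a vertex cover of $H-o$. Let $\alpha(c)$ be the same minimum over the covers that contain all neighbors of $o$. By the Kőnig–Egerváry theorem [18], the value of $H$ under $c$ is $\min\{\alpha(c),\beta(c)+c(o)\}$. Since $b(o)=1$, the program accepts $z$ if $\alpha(b)=\beta(b)$. Otherwise $\alpha(b)\ge\beta(b)+1$, and it rejects.

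Now take $c=(n_u)_u$. Adding $i$ changes the value to $\min\{\alpha(c)+1,\beta(c)+n_o\}$. So $i$ is pivotal if and only if $\alpha(c)-\beta(c)<n_o$. The numbers $\alpha(c)$, $\beta(c)$ and $n_o$ are within $F$ of $2pK\alpha(b)$, $2pK\beta(b)$ and $pK$, respectively. If the program accepts, then

$$\alpha(c)-\beta(c)\le2F<pK-F\le n_o.$$

If it rejects, then

$$\alpha(c)-\beta(c)\ge2pK-2F>pK+F\ge n_o. \qquad ∎$$

We call the two sides of an assignment game *buyers* and *sellers*. The *buyers' share* is the sum of their Shapley values divided by $v(N)$.

**Theorem 2.** *Fix $\varepsilon\in(0,1/2)$. There are polynomial-time reductions that make each of the following quantities at least $1-\varepsilon$ on high instances and at most $\varepsilon$ on low instances:*

*(i) from Gap($\mathcal A$), the Shapley value of a player in an unweighted assignment game;*

*(ii) from Gap($\mathcal T$), the Shapley value of a player in a typed unweighted assignment game;*

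*(iii) from Gap($\mathcal A$), the buyers' share in an unweighted assignment game.*

*Proof.* Fix a rational $\delta\in(0,\varepsilon/4]$, assume $2^{-s}\le\delta$, and apply Lemmas 6 and 8. For $p\in[\delta,1-\delta]$, player $i$ is pivotal with probability at least $1-2\delta$ in the high case, and at most $2\delta$ in the low case. By (1), $\varphi_i\ge1-4\delta$ or $\varphi_i\le4\delta$, respectively. This proves (ii). For an $\mathcal A$-program we have $B\le h$, so $\Lambda$ has polynomial size. This proves (i).

For (iii), let $y$ be the least even integer with $y\ge\max\{|\Lambda|/\delta,\,64/\delta^3\}$. Take $y^2$ copies of $\Lambda$, and call the copies of $i$ *roots*. Add a set $X$ of $y^3+y^2/2$ sellers and a set $Y$ of $y^3$ buyers. Join $X$ completely to $Y$ and to the roots.

Let $p\in[\delta,1-\delta]$. Resolving the copies by Lemma 3 keeps each root independently with probability $p\pi$. Here $\pi$ is the probability that $i$ is not pivotal in $\Lambda$. So $\pi\le1/4$ in the high case and $\pi\ge3/4$ in the low case. What remains is a complete bipartite graph.

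Let $Z$ be its number of sellers minus its number of buyers. Then $\mathbf EZ=py^2(\frac12-\pi)$, so $|\mathbf EZ|\ge\delta y^2/4$. Also $\mathbf{Var}\,Z\le y^3$. By Chebyshev's inequality, except with probability $64/(\delta^2y)\le\delta$, we have $Z\ge2$ in the high case and $Z\le-2$ in the low case.

A player who joins the strictly smaller side of a complete bipartite graph is pivotal. So every player of $Y$ in the high case, and every player of $X$ in the low case, has Shapley value at least $1-3\delta$. Every edge meets $Y$ or a copy of $\Lambda$, so $v(N)\le(1+\delta)y^3$. The favored side therefore receives at least a fraction $1-4\delta$ of $v(N)$. The Shapley values sum to $v(N)$, so the other side receives at most a fraction $4\delta$. ∎

## 5 Deterministic approximation algorithms

We now reduce in the other direction and derive the equivalences.

**Lemma 9.** *Let $\mathcal M$ be circuits, formulas or $\mathcal G$-programs. With an algorithm for Gap($\mathcal M$) as a subroutine, $\operatorname{acc}(\Pi)$ can be estimated within $2\eta$ in deterministic time polynomial in the length of $\Pi$ and $1/\eta$.*

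*Proof.* Put $k=\lceil\eta^{-2}\rceil$. For $\theta=1,\dots,k$, build the device that accepts when at least $\theta$ out of $k$ independent copies of $\Pi$ accept. For programs, use Lemma 4. By Chebyshev's inequality, this device is high if $\theta/k\le\operatorname{acc}(\Pi)-\eta$, and low if $\theta/k\ge\operatorname{acc}(\Pi)+\eta$.

Run the subroutine on each device, stopping it at its time bound. Whatever it does outside its promise, the fraction of answers "high" is within $\eta+1/k$ of $\operatorname{acc}(\Pi)$. ∎

**Lemma 10.**

*(i) If $\mathcal G$ has unit capacities and Gap($\mathcal G$) is in $\mathsf{prP}$, then the Shapley value has an FPTAS on $\mathcal G$.*

*(ii) If Gap(Circuits) is in $\mathsf{prP}$, then it has an FPTAS on all networks.*

*(iii) If Gap(Formulas) is solvable in deterministic quasi-polynomial time, then matching games with unary weights have a deterministic approximation scheme whose time is quasi-polynomial in the input length and $1/\varepsilon$.*

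*Proof.* Let $\varepsilon\le1$, and let $U$ be as in Lemma 1. If $U=0$, output 0. Otherwise put $J=\lceil10n^2/\varepsilon\rceil$.

Give each player $u$ a random number $t_u$ with $\lceil\log_2(nJ)\rceil$ bits. Let $X$ be the marginal contribution of $i$ to $\{u:t_u<t_i\}$. A tie with $t_i$ has probability at most $1/J$, so $|\mathbf EX-\varphi_i|\le U/J$. Moreover, $\mathbf EX$ is within $U/J$ of

$$\frac UJ\sum_{a=1}^J\Pr\big[X\ge\lceil aU/J\rceil\big].$$

Suppose that we can estimate each of these probabilities within $3/J$. Then the total error is at most $5U/J\le\varepsilon\varphi_i/2$, which gives factor $1+\varepsilon$. By Lemma 9 with $\eta=1/J$, it suffices to express each test $X\ge\tau$ in the relevant model, with error probability at most $1/J$.

(i) Let $W$ be the largest weight of $G$. For each $u\ne i$, take an $\mathcal A$-program for the formula $t_u<t_i$, multiply its weights by $W$, and identify its output with $u$. Join a new output $o$ to $i$ by an edge of weight $\tau$. Resolving by Lemma 3 keeps exactly the players with $t_u<t_i$. Then $\Delta_o=\max\{0,\tau-X\}$, so $o$ is free exactly when $X\ge\tau$. In unweighted games $X\le1$, so only $\tau=1$ is needed. The program therefore lies in $\mathcal G$.

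(ii) The test runs in polynomial time, so a polynomial-size circuit computes it.

(iii) Maximum-weight matching with unary weights has uniform randomized circuits of polynomial size and polylogarithmic depth [11, 15]. Reduce their error by repetition, and treat their random bits as further variables. Unfolding the resulting circuit gives a formula of quasi-polynomial size. ∎

**Theorem 3 (all or nothing).** *For each of the five classes $\mathcal G$, the following are equivalent.*

*(i) For some $\varepsilon>0$, the Shapley value on $\mathcal G$ has a deterministic polynomial-time algorithm with factor $n^{1-\varepsilon}$.*

*(ii) The Shapley value on $\mathcal G$ has an FPTAS.*

*(iii) Gap($\mathcal G$) is in $\mathsf{prP}$.*

*For $\mathcal G=\mathcal A$, they are also equivalent to each of the following.*

*(iv) For some $\varepsilon>0$, the Shapley value can be computed within additive error $\frac12-\varepsilon$ in deterministic polynomial time.*

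*(v) For some $\varepsilon\in(0,\frac12)$, a buyers' share of at least $1-\varepsilon$ can be distinguished from one of at most $\varepsilon$ in deterministic polynomial time.*

*Proof.* Clearly (ii) implies (i), and on $\mathcal A$ it implies (iv) and (v).

Assume (i), and apply Theorem 1 with $\varepsilon/2$. The algorithm outputs at least $n^{-1+\varepsilon/2}$ on low instances and at most $n^{-1-\varepsilon/2}$ on high instances. This gives (iii). By Theorem 2, each of (iv) and (v) also gives (iii).

Assume (iii). For unit capacities, Lemma 10(i) gives (ii). For $\mathcal T$, Lemma 5 puts Gap(Circuits) in $\mathsf{prP}$, and Lemma 10(ii) gives (ii). ∎

**Theorem 4 (completeness).** *For every fixed $\varepsilon\in(0,1/2)$, the following problems are $\mathsf{prBPP}$-complete under polynomial-time many-one reductions:*

*(i) distinguishing $\varphi_i\ge n^{-\varepsilon}$ from $\varphi_i\le n^{-2+\varepsilon}$ in transportation games;*

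*(ii) distinguishing $\varphi_i\ge1-\varepsilon$ from $\varphi_i\le\varepsilon$ in typed unweighted assignment games.*

*Moreover, each of these deterministic polynomial-time guarantees is achievable if and only if $\mathsf{prBPP}=\mathsf{prP}$: factor $n^{1-\varepsilon}$ for transportation games, and additive error $\frac12-\varepsilon$ for typed matching games.*

*Proof.* Lemma 5 reduces Gap(Circuits) to Gap($\mathcal T$). Hardness of (i) follows from Theorem 1, applied to the negated circuit. Hardness of (ii) follows from Theorem 2(ii). Problem (i) is in $\mathsf{prBPP}$ by Lemma 1. Problem (ii) is in $\mathsf{prBPP}$ by the sampler in the appendix.

Either guarantee solves the corresponding problem with parameter $\varepsilon/2$, and so implies $\mathsf{prBPP}=\mathsf{prP}$. Conversely, assume $\mathsf{prBPP}=\mathsf{prP}$. Lemma 10(ii) gives an FPTAS for transportation games. Lemma 9, applied to a circuit for the sampler, gives any inverse-polynomial additive error for typed games. ∎

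**Theorem 5 (explicit games).** *The following are equivalent.*

*(i) One of the tasks (i), (iv), (v) of Theorem 3 can be solved on $\mathcal A$ in deterministic quasi-polynomial time.*

*(ii) Matching games with unary weights have a deterministic approximation scheme whose time is quasi-polynomial in the input length and $1/\varepsilon$.*

*(iii) Gap(Formulas) is solvable in deterministic quasi-polynomial time.*

*(iv) Every promise problem in bounded-error randomized NC is solvable in deterministic quasi-polynomial time.*

*Proof.* Lemma 5 with Theorems 1 and 2 shows that (i) implies (iii). Lemma 10(iii) shows that (iii) implies (ii), and (ii) clearly implies (i).

Circuits of polylogarithmic depth unfold into formulas of quasi-polynomial size, so (iii) implies (iv). Formulas can be evaluated in NC, so Gap(Formulas) is in randomized NC, and (iv) implies (iii). ∎

Let $\mathsf{NQP}$ denote nondeterministic quasi-polynomial time. Whether it has polynomial-size formulas is a long-standing open problem. Murray and Williams [16] proved that it does not, under the following hypothesis. For some $\gamma>0$, among formulas with $m$ variables and size $2^{m^\gamma}$, the unsatisfiable ones can be distinguished in time $O(2^{m-m^\gamma})$ from those satisfied by a fixed constant fraction of inputs.

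Statement (iii) implies this hypothesis for small $\gamma$: apply it to the disjunction of constantly many independent copies of the formula. We conclude the following.

**Corollary 1.** *Suppose that a deterministic quasi-polynomial-time algorithm approximates the Shapley value of unweighted assignment games within factor $n^{1-\varepsilon}$, or distinguishes a buyers' share of at least 99% from one of at most 1%. Then $\mathsf{NQP}$ does not have polynomial-size formulas.*

## Appendix

**Sampling in typed games.** Given a typed matching game, a player $i$ and $\eta>0$, we describe a randomized algorithm that accepts with probability within $2\eta$ of $\varphi_i$. Its time is polynomial in the length of the typed description and in $1/\eta$.

Imagine giving each of the $n$ players a random number with $\ell=\lceil\log_2(n/\eta)\rceil$ bits. Except with probability $\eta$, no other player ties with $i$. We only need the number of players of each type whose number is below that of $i$.

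Reveal the bits from the most significant one down, and keep track of how many other players of each type still agree with $i$. Each step takes one fair coin for $i$ and one sample from $\operatorname{Bin}(y,1/2)$ per type, where $y\le n$. With $k$ types, it suffices to draw each sample within total variation distance $\eta'=\eta/(k\ell)$.

If $y=O(\eta'^{-2})$, toss $y$ coins. Otherwise, round a normal variable with mean $y/2$ and variance $y/4$, generated to polynomially many bits of precision. By the local limit theorem, the rounded normal is within total variation distance $O(y^{-1/2})$ of the binomial.

Finally, two $b$-matching computations on the type graph decide whether $i$ is pivotal for the sampled coalition. Accept if it is. ∎
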